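# An optimal fractional Brownian field on Hilbert space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Richard constructed a Gaussian field containing all fractional Brownian motions on $L^2$. It is mean-square Lipschitz in the Hurst index on compact sets, away from the endpoints of the Hurst range. We determine the best possible modulus on the whole range $0<H\le 1$, up to universal constants, and construct a field attaining it. The same field is optimal in the supremum norm, simultaneously on all sets that contain the origin and have diameter at most $1/2$. This optimality holds among all couplings, Gaussian or not, up to an explicit factor that cannot be improved. The main tool is a comparison theorem: if the canonical metrics of two Gaussian processes differ by at least a metric $\rho$, then their Wasserstein distance in the supremum norm is at least $c\,\gamma_2(\rho)$.

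## 1. Introduction

Let $\mathcal H\neq\{0\}$ be a real separable Hilbert space with norm $|\cdot|$, for instance $L^2(T,m)$. We identify one line through its origin isometrically with $\mathbb R$. For $0<H\le1$, an *$H$-fBm* is a centred Gaussian process on $\mathcal H$ with
$$X(0)=0,\qquad \|X(x)-X(y)\|_2=|x-y|^H .$$
A *fractional Brownian field* is a jointly Gaussian family $(B_H(x))_{0<H\le1,\,x\in\mathcal H}$ in which each $B_H$ is an $H$-fBm. The parameter $h$ of [1] is $H/2$.

Throughout, $0<a<b\le1$. A *coupling on $K$* is a pair $(X,Y)$ on one probability space, where $X$ is an $a$-fBm and $Y$ is a $b$-fBm, both restricted to $K$. The pair need not be jointly Gaussian. The symbols $\lesssim$, $\gtrsim$, $\asymp$, $c$, $C$ involve only universal constants unless a dependence is indicated.

### Previous results

The main theorem of Richard [1, Theorem 3.7] gives a field such that, for every compact $K\subset\mathcal H$ and every $\eta>0$,
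$$\|B_a(x)-B_b(x)\|_2\le C(\eta,K)\,(b-a)\qquad (x\in K,\ \ \eta\le a<b\le1-\eta).\tag{1}$$
The constant is not explicit. Schoenberg-type and spectral representations [2, 3, 4] give explicit models. Extending (1) to bounded sets with such a model is routine, and we do not count it as new.

More is known on the real line. There (1) appears in [5], and Koch and Neuenkirch [6] proved that the Mandelbrot–Van Ness field is smooth in $H\in(0,1)$. For that field, Haress and Richard [7, Proposition 2.3] bounded the $L^2$ norm of an increment of $B_a-B_b$ over a distance $r\le1$ by $C(\eta)(b-a)r^a\log(e/r)$. These are upper bounds for particular fields, away from the endpoints. Jiang and Lim [8] found the optimal coupling of two fBms on an interval, but within the class of bicausal couplings and for the $L^2$ cost.

### New results

Put
$$\delta=b-a,\qquad \kappa=\frac1{b\sqrt{1-a}},\qquad \Delta=\kappa\delta=\frac{b-a}{b\sqrt{1-a}} .$$
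For $0<r\le1$ put $L=L(r)=\log(e/r)$ and
$$\omega(r)=r^a\min\{1,\delta Q(r)\},\qquad Q(r)=\frac1b+L+\sqrt{\frac{L}{1-a}} .$$

**Theorem 1 (sharp increments).**

(i) There is a fractional Brownian field $B$ with the following property. For all $0<a<b\le1$, $R\ge1$, and $|x|,|y|\le R$ with $0<|x-y|\le1$, the difference $D=B_a-B_b$ satisfies
$$\|D(x)\|_2\lesssim R^2\Delta,\qquad \|D(x)-D(y)\|_2\lesssim R\,\omega(|x-y|).$$

(ii) For every coupling $(X,Y)$ on $[0,1]$ and every $0<r\le1$, the difference $D=X-Y$ satisfies
$$\sup_{t\in[0,1]}\mathbb E|D(t)|\gtrsim\Delta,\qquad \sup_{s,t\in[0,1],\,|s-t|\le r}\mathbb E|D(s)-D(t)|\gtrsim\omega(r).$$

In the notation of [1], the optimal incremental variance on the unit ball of $L^2$ therefore has order
$$\frac{(h'-h)^2}{h'^2\,(1-2h)}\qquad(0<h<h'\le 1/2).$$
In particular, no field satisfies (1) on a unit segment uniformly up to either endpoint. The best Hölder exponent at $H=1$ is exactly $1/2$.

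From now on $B$ denotes the field of Theorem 1. Its construction differs from that of [1], but the lower bounds apply to every field.

On an infinite set, $\mathbb E\sup$ and Talagrand's functional $\gamma_2$ (recalled in Section 2) mean the supremum of their values on finite subsets. Define
$$W_K(a,b)=\inf_{\text{couplings on }K}\ \mathbb E\sup_K|X-Y| .$$
When $K$ is compact and the paths are continuous, this is the $1$-Wasserstein distance between the two laws on $C(K)$.

**Theorem 2 (simultaneous optimality).**

(i) For all $0<a<b\le 1$ and every $K\subset\mathcal H$ with $0\in K$ and $\operatorname{diam}K\le1/2$,
$$W_K(a,b)\le\mathbb E\sup_K|B_a-B_b|\lesssim\kappa\,W_K(a,b).$$

(ii) The factor $\kappa$ is optimal. For every coupling $(X,Y)$ on $\mathcal H$ there is such a set $K$ with $\mathbb E\sup_K|X-Y|\gtrsim\kappa\,W_K(a,b)>0$.

(iii) Let $K$ be as in (i) and let $\eta\le a\le1-\eta$. Then, with constants depending only on $\eta$,
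$$W_K(a,b)\asymp_\eta\gamma_2\big(K,\psi(|x-y|)\big),\qquad \psi(r)=r^a\min\Big\{1,\ \delta\Big(\frac1a+\log\frac1r\Big)\Big\}.$$

Some restriction on the diameter is necessary in (i). Indeed, $W_{\{0,1\}}=W_{\{0,-1\}}=0$, but no coupling has $X=Y$ at both $1$ and $-1$, because $2^a\ne2^b$.

The lower bounds on $W_K$ come from a general theorem. Write $d_X(s,t)=\|X_s-X_t\|_2$.

**Theorem 3 (comparison with a gap).** Let $X$ and $Y$ be centred Gaussian processes on a finite set $T$, with an arbitrary joint law. Let $\rho$ be a pseudometric on $T$ with $d_X\ge d_Y+\rho$. Then
$$\mathbb E\max_{t\in T}(X_t-Y_t)\gtrsim\gamma_2(T,\rho).$$

For $Y=0$ this is the lower bound in Talagrand's majorizing measure theorem [9]. For jointly Gaussian pairs it follows from that theorem. The difficulty is that $X-Y$ need not be Gaussian. Chatterjee's quantitative Sudakov–Fernique inequality [10] goes in the other direction: it bounds a difference of expected maxima from above.

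**Corollary 4 (Euclidean balls).** If $K$ is the unit ball of $\mathbb R^n$, then uniformly in $n\ge1$ and $0<a<b\le1$,
$$W_K(a,b)\asymp\mathbb E\sup_K|B_a-B_b|\asymp\sqrt n\;\frac{b-a}{b\sqrt{a(1-a)}} .$$
For $n=1$ one may also take $K=[0,1]$.

**Corollary 5 (continuity).** Let $K\subset\mathcal H$ be compact. Then $B$ has a continuous version on $[a,1]\times K$ if and only if the $a$-fBm has a continuous version on $K$.

To my knowledge, Theorem 3 is new, and Theorems 1 and 2 and Corollary 4 are new even for $\mathcal H=\mathbb R$. No result of [1] is used in the proofs.

## 2. Preliminaries

For a finite pseudometric space, with $B_\rho$ denoting closed balls, let
$$\gamma_2(T,\rho)=\inf_\mu\max_{t\in T}\int_0^\infty\sqrt{\log\frac1{\mu(B_\rho(t,r))}}\,dr .$$
The infimum is over probability measures on $T$. This functional is monotone and homogeneous in $\rho$. If all distances between distinct points equal $\sigma$, its value is $\sigma\sqrt{\log|T|}$.

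Besides the classical entropy bounds of Dudley and Sudakov, we use four known results.

**(F1) Majorizing measures** [9]. For a centred Gaussian process $G$ on a finite set, $\mathbb E\max_TG\asymp\gamma_2(T,d_G)$.

**(F2) Ultrametric subsets** ([9]; in this form, [11, §1.1.1]). Every finite metric space $(T,\rho)$ has a subset $S$, an ultrametric $u\le\rho$ on $S$, and a probability measure $\mu$ with support $S$, such that
$$\min_{t\in S}\int_0^\infty\sqrt{\log\frac1{\mu(B_u(t,r))}}\,dr\gtrsim\gamma_2(T,\rho).$$

**(F3) Gaussian isoperimetry** (Borell [12], Sudakov–Tsirelson). Let $\Phi$ be the standard normal distribution function. If a closed set in $\mathbb R^n$ has standard Gaussian measure $p$, its closed $\tau$-neighbourhood has measure at least $\Phi(\Phi^{-1}(p)+\tau)$. We write $I=\Phi'\circ\Phi^{-1}$, with $I(1)=0$. For $0<p\le1/2$ one has $I(p)\gtrsim p\sqrt{\log(1/p)}$.

**(F4) Comparison for continuity.** Suppose centred Gaussian processes on a compact metric space satisfy $d_Y\le d_X$. If $X$ has a continuous version, so does $Y$. This principle goes back to Marcus and Shepp, and follows from the characterization of continuity in [9].

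We also need some elementary properties of $\omega$.

**Lemma 6.**

(a) $\Delta\le\omega(1)\le3\Delta$.

(b) $\omega(\theta r)\le5\,\theta^{a/2}\omega(r)$ for $\theta,r\in(0,1]$. In particular, $\omega(r)\lesssim\Delta\,r^{a/2}$.

(c) $\omega(r)\lesssim\kappa\,(r^a-r^b)$ for $0<r\le1/2$.

*Proof.* (a) We have $\delta/b\le1-a$, so $\Delta\le1$. Since $1\le b+\sqrt{1-a}\le2$, we have $\kappa\le 1/b+1/\sqrt{1-a}\le2\kappa$. As $\kappa\ge1$, this gives $\kappa\le Q(1)\le3\kappa$.

(b) If $b>2a$, then $\delta/b>1/2$. Hence $r^a/2\le\omega(r)\le r^a$, and the claim follows.

If $b\le2a$, put $\ell=\log(1/\theta)$. Then $Q(\theta r)\le Q(r)+\ell+\sqrt{\ell/(1-a)}$, and
$$e^{-a\ell/2}\Big(\ell+\sqrt{\tfrac{\ell}{1-a}}\Big)\le\frac1a+\frac1{\sqrt{a(1-a)}}\le\frac2a+\frac1{\sqrt{1-a}}\le4Q(r).$$
Thus $\theta^{a/2}Q(\theta r)\le5Q(r)$, which gives the claim.

(c) We have $Q(r)\le3\kappa L$. For $r\le1/2$ we also have $1-r^\delta\gtrsim\min\{1,\delta L\}$. ∎

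## 3. The field: proof of Theorem 1(i)

### Construction

Let $\xi:\mathcal H\to L^2(\Omega_0,P_0)$ be a linear map, where $(\Omega_0,P_0)$ is a probability space and $\xi(x)$ has law $N(0,2|x|^2)$. Let $\mathcal K$ be the space of complex square-integrable functions on $(0,\infty)\times\Omega_0$ for the measure $\frac{ds}s\otimes P_0$, regarded as a real Hilbert space.

For $0<H<1$ put
$$\lambda_H=\sqrt{\frac H{\Gamma(2-H)}},\qquad \alpha_H=\lambda_H\sqrt{1-H},\qquad f_H(x)=\alpha_H\,s^{-H}\big(e^{is\xi(x)}-1\big).$$
Since $\alpha_H^2=H/\Gamma(1-H)$, for $r=|x-y|$ we get Schoenberg's formula [2]:
$$\|f_H(x)-f_H(y)\|_{\mathcal K}^2=\alpha_H^2\int_0^\infty2\big(1-e^{-s^2r^2}\big)s^{-2H}\,\frac{ds}s=r^{2H}.$$

This is the classical harmonizable model, and it fails at $H=1$. For $|x|=1$, the inner product $\langle f_a(x),f_b(x)\rangle=\alpha_a\alpha_b/\alpha_{(a+b)/2}^2$ tends to $0$ as $b\to1$, because the mass escapes to $s=0$. The escaping part is linear in $x$. We use an isometry depending on $H$ to move it into a fixed copy of $\mathcal H$.

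Define $V_H:\mathcal H\to\mathcal K$ by
$$V_Hx=i\sqrt{1-H}\;s^{1-H}\,\mathbf 1_{\{s\le1\}}\,\xi(x).$$
This is a linear isometry. It is continuously differentiable in $H$ in operator norm, with
$$\partial_HV_Hx=-\Big(\frac1{2(1-H)}+\log s\Big)V_Hx .$$
Under the probability measure $2(1-H)s^{2-2H}\,ds/s$ on $(0,1]$, the variable $-\log s$ is exponential, with mean and standard deviation $1/(2(1-H))$. Hence $\|\partial_HV_H\|=1/(2(1-H))$.

Since $V_HV_H^*$ is an orthogonal projection, the map
$$U_H:\mathcal K\to\mathcal H\oplus\mathcal K,\qquad U_Hf=\big(V_H^*f,\ f-V_HV_H^*f\big)$$
is a linear isometry. It satisfies
$$U_HV_Hx=(x,0),\qquad \|\partial_HU_H\|\lesssim\frac1{1-H}.\tag{2}$$

Set $g_H(x)=U_Hf_H(x)$ for $H<1$, and $g_1(x)=(x,0)$. Let $\mathcal W$ be an isonormal Gaussian process on $\mathcal H\oplus\mathcal K$, and define
$$B_H(x)=\mathcal W(g_H(x)).$$
Then $B$ is a fractional Brownian field.

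### Estimates

Fix $|x|,|y|\le R$ with $r=|x-y|\in(0,1]$. Put
$$N(s)=e^{is\xi(x)}-e^{is\xi(y)}-is\,\xi(x-y)\mathbf 1_{\{s\le1\}},\qquad z_H=\alpha_Hs^{-H}N(s).$$
Then $f_H(x)-f_H(y)=\lambda_HV_H(x-y)+z_H$. By (2),
$$g_H(x)-g_H(y)=\big(\lambda_H(x-y),0\big)+U_Hz_H.\tag{3}$$

The derivative of $v\mapsto e^{iv}-iv$ has modulus at most $|v|$. So for $s\le1$,
$$|N(s)|\le s^2\,|\xi(x-y)|\,\big(|\xi(x)|+|\xi(y)|\big).$$
Apply Cauchy–Schwarz and Gaussian fourth moments for $s\le 1$, and compute directly for $s>1$. This gives
$$\|N(s)\|_{L^2(P_0)}^2\lesssim\begin{cases}R^2r^2s^4,&s\le1,\\ \min\{1,r^2s^2\},&s>1.\end{cases}$$
For $k\in\{0,2\}$, splitting the integral at $s=1$ and $s=1/r$ gives
$$\int_0^\infty s^{-2H}|\log s|^k\,\|N(s)\|_{L^2(P_0)}^2\frac{ds}s\lesssim R^2r^2+r^{2H}L^k\min\Big\{L,\frac1{1-H}\Big\}+r^{2H}\,\frac{L^k+H^{-k}}H .$$
Put $\beta_H=\min\{1,\sqrt{(1-H)L}\}$. Since $\alpha_H^2\asymp H(1-H)$ and $1-H\le\beta_H^2$, we obtain
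$$\|z_H\|_{\mathcal K}\lesssim R\,r^H\beta_H,\qquad \|z_H\log s\|_{\mathcal K}\lesssim R\,r^H\beta_H\,(L+1/H).\tag{4}$$

By dominated convergence, $H\mapsto z_H$ is continuously differentiable in $\mathcal K$ on $(0,1)$, with $\partial_Hz_H=(\alpha_H'/\alpha_H-\log s)z_H$. Also
$$|\lambda_H'|\lesssim\frac1H,\qquad \Big|\frac{\alpha_H'}{\alpha_H}\Big|\lesssim\frac1H+\frac1{1-H}.$$
Differentiating (3) and using (2) and (4), we find
$$\big\|\partial_H\big(g_H(x)-g_H(y)\big)\big\|\lesssim R\,r^H\Big(\frac1H+L+\sqrt{\frac L{1-H}}\Big).$$

As $H\to1$, we have $\lambda_H\to1$ and $\beta_H\to0$. By (3) and (4), $g_H(x)-g_H(y)$ is therefore continuous at $H=1$. We may thus integrate over $[a,b]$, also when $b=1$:
$$\|D(x)-D(y)\|_2\lesssim R\,r^a\Big(\log\frac ba+\delta L+\delta\sqrt{\frac L{1-a}}\Big).$$
We also have the trivial bound $\|D(x)-D(y)\|_2\le r^a+r^b\le2r^a$.

If $b\le2a$, then $\log(b/a)\le2\delta/b$, and the two bounds together give $\|D(x)-D(y)\|_2\lesssim R\,\omega(r)$. If $b>2a$, then $\omega(r)\ge r^a/2$, and the trivial bound suffices.

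Finally, $\omega\lesssim\Delta$ by Lemma 6(b). Cutting the segment from $0$ to $x$ into $\lceil R\rceil$ equal pieces gives $\|D(x)\|_2\lesssim R^2\Delta$. ∎

## 4. Proof of Theorem 1(ii)

If $G$ and $G'$ are centred Gaussian variables with any joint law, then
$$\mathbb E|G-G'|\ge\big|\mathbb E|G|-\mathbb E|G'|\big|=\sqrt{2/\pi}\;\big|\,\|G\|_2-\|G'\|_2\big|.\tag{5}$$
Let $M(r)$ be the second supremum in the statement.

First take $t=re^{-1/b}\le r$. Then $t^a\ge r^a/e$ and $\log(1/t)\ge\frac12(L+1/b)$. By (5) and $D(0)=0$,
$$M(r)\gtrsim t^a(1-t^\delta)\gtrsim r^a\min\{1,\delta(1/b+L)\}.\tag{6}$$
If $(1-a)L\ge1$, then $\sqrt{L/(1-a)}\le L$, and (6) already gives $M(r)\gtrsim\omega(r)$.

Suppose now that $(1-a)L<1$. Take $t=r/2$ and consider the functional $\Lambda f=f(t)/t-f(1)$. Applied to a $(1-w)$-fBm, it has variance
$$v(w)=(1-t)t^{-2w}+1-\frac1t+\frac{(1-t)^{2-2w}}t .$$
Thus $v(0)=0$ and
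$$v'(w)=2(1-t)t^{-2w}\log\frac1t+\frac{2(1-t)^{2-2w}}t\log\frac1{1-t}.$$
We have $L\log 2\le\log(1/t)\le L$. For $0\le w\le1-a$, it follows that $1\le t^{-2w}\le e^2$. The second term of $v'$ lies in $[0,4\log2]$. Hence $v'\asymp L$ on $[0,1-a]$.

By (5),
$$\mathbb E|\Lambda D|\gtrsim\sqrt{v(1-a)}-\sqrt{v(1-b)}\ge\frac{v(1-a)-v(1-b)}{2\sqrt{v(1-a)}}\gtrsim\delta\sqrt{\frac L{1-a}} .$$
On the other hand, $\mathbb E|\Lambda D|\le(2/r+\lceil1/r\rceil)M(r)\le4M(r)/r$. Since $(1-a)L<1$, we also have $r\ge r^a/e$. Therefore
$$M(r)\gtrsim r^a\,\delta\sqrt{L/(1-a)} .$$
Together with (6), this gives $M(r)\gtrsim\omega(r)$.

Taking $r=1$ and using Lemma 6(a), we get $2\sup_t\mathbb E|D(t)|\ge M(1)\gtrsim\Delta$. ∎

## 5. Proof of Theorem 3

We interpolate between $Y$ and $X$, as in the usual proof of the Sudakov–Fernique inequality. Along the way we add a drift that keeps the law of the maximizer fixed. The derivative is then a weighted sum of Gaussian surface areas, which we bound by isoperimetry.

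The functional $F$ below is the dual form of a functional of Fernique. See van Handel [13] for its history, its Wasserstein continuity, and its recent use by J. Liu. Interface areas play a similar role in Milman and Neeman's work on Gaussian clusters [14].

**Proposition 7.** Let $(S,u)$ be a finite ultrametric space, and let $\mu$ be a probability measure with support $S$. Let $\mathcal P_r$ be the partition of $S$ into closed $u$-balls of radius $r$, and put
$$J=\int_0^\infty\sum_{A\in\mathcal P_r}I(\mu(A))\,dr .$$
If $X,Y$ are centred Gaussian processes on $S$ with $d_X\ge d_Y+u$, then $\mathbb E\max_S(X-Y)\ge J/6$ for every joint law.

*Proof.* We may assume $S=\{1,\dots,n\}$ with $n\ge2$. For a centred integrable random vector $Z$ in $\mathbb R^n$, define
$$F(Z)=\inf\Big\{\mathbb E\max_i(Z_i+m_i):\ m\in\mathbb R^n,\ \sum_i\mu_im_i=0\Big\}.$$
This is finite and nonnegative, and it depends only on the law of $Z$. For any joint law of $Z$ and $Z'$,
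$$F(Z)-F(Z')\le\mathbb E\max_i(Z_i-Z'_i).\tag{7}$$
So it suffices to prove $F(X)-F(Y)\ge J/6$. For this we may take $X$ and $Y$ independent.

*Step 1: interpolation.* Let $G$ be an independent standard Gaussian vector. For $\varepsilon>0$ and $0\le t\le 1$, put
$$Z^t=\sqrt t\,X+\sqrt{1-t}\,Y+\varepsilon G .$$
Its covariance $\Sigma(t)$ is positive definite and affine in $t$. For $i\ne j$, its canonical distances satisfy
$$d_{ij}^2=t\,d_X(i,j)^2+(1-t)\,d_Y(i,j)^2+2\varepsilon^2 .$$
Take $\varepsilon$ so small that $d_{ij}\le\frac32d_X(i,j)$ for all $t$ and all $i\neq j$. With dots denoting $t$-derivatives,
$$\dot d_{ij}=\frac{d_X(i,j)^2-d_Y(i,j)^2}{2d_{ij}}\ge\frac{u(i,j)}3 .$$

Let $\Psi(t,m)=\mathbb E\max_i(Z^t_i+m_i)$. This is the convolution of a Lipschitz function with a nondegenerate Gaussian density. It is therefore smooth on $[0,1]\times\mathbb R^n$, and satisfies the heat equation
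$$\partial_t\Psi=\tfrac12\sum_{i,j}\dot\Sigma_{ij}\,\partial_i\partial_j\Psi ,$$
where $\partial_i=\partial/\partial m_i$.

Ties have probability zero, and $p_j:=\partial_j\Psi$ is the probability that $j$ is the maximizer. For $i\ne j$, increasing $m_i$ can only decrease $p_j$. Hence the numbers $q_{ij}=-\partial_i\partial_j\Psi$ are symmetric and nonnegative. Since $\sum_jp_j=1$, we have $\partial_i^2\Psi=\sum_{j\ne i}q_{ij}$. Writing $w_{ij}=q_{ij}d_{ij}$, we obtain
$$\partial_t\Psi=\tfrac12\sum_{i<j}q_{ij}\big(\dot\Sigma_{ii}+\dot\Sigma_{jj}-2\dot\Sigma_{ij}\big)=\sum_{i<j}w_{ij}\,\dot d_{ij}\ \ge\ \tfrac13\sum_{i<j}w_{ij}\,u(i,j).\tag{8}$$

*Step 2: isoperimetry.* We claim that, for every $(t,m)$ and every nonempty $A\subsetneq S$,
$$\sum_{i\in A,\ j\notin A}w_{ij}\ge I\Big(\sum_{i\in A}p_i\Big).\tag{9}$$
Write $Z_i^t=\langle v_i,g\rangle$ with $g$ standard Gaussian in $\mathbb R^n$, so that $|v_i-v_j|=d_{ij}$. Let $E$ be the closed set of those $g$ for which $\max_i(\langle v_i,g\rangle+m_i)$ is attained at an index in $A$. Its measure is $\sum_{i\in A}p_i$. Let $E_\tau$ be its closed $\tau$-neighbourhood.

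Suppose $g\in E_\tau\setminus E$, and choose $g'\in E$ with $|g-g'|\le\tau$. Let $i\in A$ be a maximizer for $g'$, and let $j\notin A$ be a maximizer for $g$. Then
$$\langle v_i,g\rangle+m_i+\tau d_{ij}\ \ge\ \langle v_j,g\rangle+m_j .$$
So, outside a null set, $j$ is the maximizer for the drift $m$ but not for the drift $m+\tau d_{ij}\mathbf e_i$, where $\mathbf e_i$ is the $i$th coordinate vector. A union bound gives
$$\mathbb P(g\in E_\tau\setminus E)\le\sum_{i\in A,\,j\notin A}\big[p_j(t,m)-p_j(t,m+\tau d_{ij}\mathbf e_i)\big]=\tau\sum_{i\in A,\,j\notin A}w_{ij}+o(\tau).$$
By (F3), the left side is at least $\tau I(\sum_{i\in A}p_i)+o(\tau)$. This proves (9), which also holds trivially for $A=S$.

*Step 3: summing over scales.* We have $u(i,j)>r$ exactly when $i$ and $j$ lie in different cells of $\mathcal P_r$. Therefore
$$\sum_{i<j}w_{ij}\,u(i,j)=\frac12\int_0^\infty\sum_{A\in\mathcal P_r}\ \sum_{i\in A,\,j\notin A}w_{ij}\,dr .$$
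By (8) and (9),
$$\partial_t\Psi(t,m)\ge J/6\qquad\text{whenever } p(t,m)=\mu.\tag{10}$$

*Step 4: choosing the drift.* We have $\Psi(t,m)\ge\max_im_i$. Since $\mu$ has full support, this tends to infinity as $|m|\to\infty$ in the hyperplane $\sum\mu_im_i=0$. Also $\Psi(t,0)$ is bounded in $t$. So the infimum defining $\varphi(t):=F(Z^t)$ is attained at some $m(t)$ in a compact set independent of $t$. It follows that $\varphi$ is Lipschitz.

The Lagrange condition says that $p(t,m(t))$ is a multiple of $\mu$. Both are probability vectors, so they are equal.

Let $t\in(0,1)$ be a point where $\varphi$ is differentiable. The function $t'\mapsto\Psi(t',m(t))-\varphi(t')$ is nonnegative and vanishes at $t$. Hence, by (10),
$$\varphi'(t)=(\partial_t\Psi)(t,m(t))\ge J/6 .$$
Integrating gives $F(X+\varepsilon G)-F(Y+\varepsilon G)\ge J/6$. Now let $\varepsilon\to0$, using (7). ∎

*Proof of Theorem 3.* Keep one point from each class of points at $\rho$-distance zero. This leaves $\gamma_2$ unchanged and can only decrease the maximum, so we may assume that $\rho$ is a metric.

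Take $S,u,\mu$ from (F2), and average the integral there against $\mu$. This gives
$$\gamma_2(T,\rho)\lesssim\int_0^{\operatorname{diam}_uS}\ \sum_{A\in\mathcal P_r}\mu(A)\sqrt{\log\frac1{\mu(A)}}\,dr .$$
For each $r$, at most one cell has mass greater than $1/2$, and it contributes at most $1$ to the sum. Every other cell contributes at most $C\,I(\mu(A))$. Thus
$$\gamma_2(T,\rho)\lesssim J+\operatorname{diam}_\rho T .$$

Let $D=X-Y$. Proposition 7 gives $J\le6\,\mathbb E\max_TD$. For any $s,t\in T$, since $D$ is centred, (5) gives
$$\mathbb E\max_TD\ge\mathbb E\max(D_s,D_t)=\tfrac12\mathbb E|D_s-D_t|\gtrsim d_X(s,t)-d_Y(s,t)\ge\rho(s,t).$$
This bounds the diameter term. ∎

## 6. Proof of Theorem 2

**(i)** The first inequality holds by definition.

Let $D=B_a-B_b$. The set $K$ lies in the unit ball. By Theorem 1(i) and Lemma 6(c), for a suitable universal $C$ the pseudometric $\rho=d_D/(C\kappa)$ satisfies
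$$\rho(x,y)\le|x-y|^a-|x-y|^b\qquad(x,y\in K).$$
Let $(X,Y)$ be any coupling on $K$, and let $T\subset K$ be finite with $0\in T$. Then $d_X\ge d_Y+\rho$ on $T$. The process $D$ is symmetric and $D(0)=0$. Hence (F1) and Theorem 3 give
$$\mathbb E\max_T|D|\le2\,\mathbb E\max_TD\lesssim\kappa\,\gamma_2(T,\rho)\lesssim\kappa\,\mathbb E\sup_K|X-Y| .$$
Take the supremum over $T$ and the infimum over couplings.

**(ii)** Let $D=X-Y$ and $M=\sup_{1/4\le t\le1/2}\mathbb E|D(t)|$. The processes
$$X^*(t)=4^a\big[X(\tfrac{1+t}4)-X(\tfrac14)\big],\qquad Y^*(t)=4^b\big[Y(\tfrac{1+t}4)-Y(\tfrac14)\big]$$
form a coupling on $[0,1]$, and
$$X^*(t)-Y^*(t)=4^a\big[D(\tfrac{1+t}4)-D(\tfrac14)\big]+(4^{-\delta}-1)Y^*(t).$$
Theorem 1(ii) gives $\Delta\lesssim M+\delta$. By (5), $M\gtrsim2^{-a}-2^{-b}\gtrsim\delta$. Hence $M\gtrsim\Delta$, and some $t\in[1/4,1/2]$ has $\mathbb E|D(t)|\gtrsim\kappa\delta$.

Take $K=\{0,t\}$. Let $G$ be standard normal. The coupling $(t^aG,t^bG)$, together with (5), shows that
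$$0<W_K(a,b)=\sqrt{2/\pi}\,(t^a-t^b)\lesssim\delta .$$
Thus $\mathbb E\sup_K|D|\gtrsim\kappa W_K(a,b)$.

**(iii)** The function $r^a(1/a+\log(1/r))$ has derivative $ar^{a-1}\log(1/r)$, which is nonnegative and decreasing on $(0,1]$. So $\psi$ is increasing and concave, with $\psi(0+)=0$. Hence $\psi(|x-y|)$ is a metric on $K$.

For $\eta\le a\le1-\eta$, both $Q(r)$ and $1/a+\log(1/r)$ are comparable to $L$, and $\kappa\lesssim_\eta1$. Therefore, for $r\le1/2$,
$$\omega(r)\asymp_\eta\psi(r)\lesssim_\eta r^a-r^b .$$
The upper bound on $W_K$ follows from Theorem 1(i) and (F1). The lower bound follows from Theorem 3. ∎

## 7. Proofs of the corollaries

### Corollary 4

The claimed order is $\Delta\sqrt{n/a}$.

*Upper bound.* Let $D=B_a-B_b$. Theorem 1(i) and Lemma 6(b) give $d_D(x,y)\lesssim\Delta|x-y|^{a/2}$ on $K$; when $|x-y|>1$, pass through the midpoint. For $\varepsilon\le1$, the set $K$ is covered by at most $(3/\varepsilon)^n$ Euclidean balls of radius $\varepsilon$. Dudley's bound gives
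$$\mathbb E\sup_K|D|\lesssim\Delta\int_0^1\sqrt{n\log(3\varepsilon^{-2/a})}\,d\varepsilon\lesssim\Delta\sqrt{n/a}.$$

*Lower bound for $a$ away from $1$.* Choose a ball of diameter $r_0=e^{-1/b}$ inside $K$. By a volume comparison, it contains a finite set $T$ of at least $e^{n/a}$ points with mutual distances at least $e^{-1/a}r_0/2$. Each of these distances $r$ satisfies $r^a\ge1/(2e^2)$ and $r^\delta\le e^{-\delta/b}$. Hence $r^a-r^b\gtrsim\delta/b$.

Theorem 3, with all nonzero values of $\rho$ equal to $c\delta/b$, yields
$$W_K(a,b)\gtrsim\frac\delta b\sqrt{\frac na}.$$
This is the required bound when $1-a\ge c_0$, where $c_0\in(0,1/2)$ is a universal constant chosen below.

*Lower bound for $1-a<c_0$.* Now $a\asymp b\asymp1$. For $n=1$, apply Theorem 1(ii).

For $n\ge2$, let $T$ be a maximal set of unit vectors with $|\langle x,y\rangle|\le1/2$ for $x\neq y$. The sets $\{|\langle x,\cdot\rangle|>1/2\}$, $x\in T$, cover the sphere, and each has normalized measure at most $2e^{-n/8}$. Also $|T|\ge2$. Thus $\log|T|\gtrsim n$.

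Given a coupling on $K$, put $X^\circ(x)=X(x)+X(-x)$ and $Y^\circ(x)=Y(x)+Y(-x)$. For distinct $x,y\in T$, let
$$p=|x-y|^2/4\in[1/4,3/4],\qquad k(H)=p^H+(1-p)^H-1 .$$
A direct computation gives
$$d_{X^\circ}(x,y)^2=2|x-y|^{2a}+2|x+y|^{2a}-2\cdot4^a=2\cdot4^a\,k(a),$$
and likewise $d_{Y^\circ}(x,y)^2=2\cdot4^b\,k(b)$.

We have $k(1)=0$ and $-k'\asymp1$ on $[0,1]$. So $\sqrt{k(a)}-\sqrt{k(b)}\gtrsim\delta/\sqrt{1-a}$. Since $2^b-2^a\lesssim\delta$,
$$d_{X^\circ}(x,y)-d_{Y^\circ}(x,y)\ge\frac{c\,\delta}{\sqrt{1-a}}-C\delta\gtrsim\frac\delta{\sqrt{1-a}},$$
provided $c_0$ is small enough. Theorem 3 now gives
$$2\,\mathbb E\sup_K|X-Y|\ge\mathbb E\max_T(X^\circ-Y^\circ)\gtrsim\delta\sqrt{\frac n{1-a}} .\qquad∎$$

### Corollary 5

Necessity follows by restricting to $H=a$.

For sufficiency, let $a\le H<H'\le1$. Since $1-H\ge H'-H$,
$$\frac{H'-H}{H'\sqrt{1-H}}\le\frac{\sqrt{H'-H}}a .$$
So Theorem 1(i) gives, for $x,y\in K$ and $H,H'\in[a,1]$,
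$$\|B_H(x)-B_{H'}(y)\|_2^2\le C(a,K)\big(|H-H'|+|x-y|^{2a}\big).$$
Up to a constant, the right side is the squared canonical metric of $(H,x)\mapsto\zeta(H)+B_a(x)$, where $\zeta$ is an independent Brownian motion. That process has a continuous version by hypothesis. Apply (F4). ∎

**Remark.** The dependence on $a$ in Corollary 5 cannot be removed. Theorem 4.3 of the arXiv version of [1] states that convergence of the Dudley integral for the Hilbert norm gives continuity on every compact range of Hurst indices. That statement needs correcting.

Take an orthonormal sequence $(\mathbf e_k)$ and $K=\{0\}\cup\{\mathbf e_k/\log k:k\ge9\}$. This compact set has diameter less than $1$. Its log-covering numbers are $O(1/\varepsilon)$, so its Dudley integral converges. But Sudakov's bound gives $\mathbb E\sup_KB_a\gtrsim(\log k)^{1/2-a}$ for all large $k$. So $B_a$ is unbounded on $K$ whenever $a<1/2$.

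## References

1. A. Richard, *A fractional Brownian field indexed by $L^2$ and a varying Hurst parameter*, Stochastic Process. Appl. 125 (2015); arXiv:1312.6069. Theorem numbers refer to the arXiv version.
2. I. J. Schoenberg, *Metric spaces and completely monotone functions*, Ann. of Math. 39 (1938).
3. A. Richard, *Some singular sample path properties of a multiparameter fractional Brownian motion*, arXiv:1410.4430.
4. C. Ma, *Multifractional vector Brownian motions, their decompositions, and generalizations*, Stoch. Anal. Appl. 33 (2015), 535–548.
5. A. Ayache and M. S. Taqqu, *Multifractional processes with random exponent*, Publ. Mat. 49 (2005), 459–486.
6. S. Koch and A. Neuenkirch, *The Mandelbrot–van Ness fractional Brownian motion is infinitely differentiable with respect to its Hurst parameter*, Discrete Contin. Dyn. Syst. Ser. B 24 (2019).
7. E. M. Haress and A. Richard, *Long time Hurst regularity of fractional SDEs and their ergodic means*, arXiv:2206.06648.
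8. Y. Jiang and F. R. Lim, *A transfer principle for computing the adapted Wasserstein distance between stochastic processes*, arXiv:2505.21337.
9. M. Talagrand, *Regularity of Gaussian processes*, Acta Math. 159 (1987), 99–149.
10. S. Chatterjee, *An error bound in the Sudakov–Fernique inequality*, arXiv:math/0510424.
11. M. Mendel and A. Naor, *Ultrametric skeletons*, Proc. Natl. Acad. Sci. USA 110 (2013); arXiv:1112.3416.
12. C. Borell, *The Brunn–Minkowski inequality in Gauss space*, Invent. Math. 30 (1975).
13. R. van Handel, *On the subgaussian comparison theorem*, arXiv:2512.18588.
14. E. Milman and J. Neeman, *The Gaussian double-bubble and multi-bubble conjectures*, Ann. of Math. 195 (2022).
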